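\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\iO}{\int_\Omega}
\newcommand{\JJ}{\mathbf J}
\newcommand{\jj}{\mathbf j}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:}\quad}

\begin{document}

\title{Separation and well-posedness for the viscous\\ Cahn--Hilliard system with degenerate mobility\\ and singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
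The viscous Cahn--Hilliard system is studied in up to three space dimensions, with a mobility that vanishes in the pure phases. The assumptions include the mobility $1-\ph^2$ together with the logarithmic potential. If the viscosity exceeds an explicit threshold, proportional to the gradient energy coefficient, then every weak solution leaves the pure phases instantaneously, stays uniformly away from them, and is classical. Weak solutions are then unique for all initial data of finite energy that are separated from the pure phases. The proof rests on a maximum principle for a shifted chemical potential, which fails below the threshold. For an arbitrary positive viscosity, we show that weak solutions have a H\"older continuous gradient, and that global separated solutions exist once a relaxation term for the chemical potential is added.
\end{abstract}

\section{Introduction}

In diffuse interface models for alloys, polymer blends and tumor tissue, interdiffusion stops where only one constituent is present. The mobility should therefore vanish in the pure phases. Most of the analytic theory nevertheless concerns mobilities that are bounded away from zero, because the degenerate equation is of fourth order and no comparison principle is available for it.

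Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded, connected open set with smooth boundary $\Gamma$, and let $Q_T:=\Omega\times(0,T)$. We study the problem
\begin{align}
&\dt\ph=\Div(m(\ph)\nabla\mu) &&\text{in }\Omega\times(0,\infty),\label{s1}\\
&\mu=\beta\dt\ph-\gamma\Delta\ph+F'(\ph) &&\text{in }\Omega\times(0,\infty),\label{s2}\\
&m(\ph)\dn\mu=\dn\ph=0 &&\text{on }\Gamma\times(0,\infty),\label{s3}\\
&\ph(0)=\ph_0 &&\text{in }\Omega.\label{s4}
\end{align}
Here $\ph\in[-1,1]$ is the order parameter, the values $\pm1$ are the pure phases, and $\mu$ is the chemical potential. The constant $\gamma>0$ is of the order of the squared interface width. The constant $\beta>0$ is the viscosity introduced in \cite{NC} (see also \cite{Gu}). The main example of a mobility and a potential is
\begin{equation}\label{proto}
m(r)=1-r^2,\qquad F(r)=\frac\theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-\frac{\theta_0}2r^2,
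\end{equation}
with $\theta,\theta_0>0$.

Elliott and Garcke \cite{EG} constructed weak solutions for degenerate mobilities, with and without viscosity, and left their uniqueness open. Closely related questions are whether these solutions are regular and whether they stay away from $\pm1$. To our knowledge, none of these questions has been answered in the literature for \eqref{proto} with large data in three dimensions. We refer to the introduction of \cite{GP} for an account of the case $\beta=0$, and to \cite{CGR} for a recent existence result.

The closest earlier work is due to Schimperna and Zelik \cite{SZ}. For a viscous equation whose mobility degenerates at one point, they proved instantaneous separation and uniqueness for positive times. They require $F'$ to blow up like a negative power whose exponent is large compared with the order of degeneracy, and this excludes the logarithm. For constant mobility, separation in the viscous case goes back to \cite{MZ}. Nondegenerate variable mobilities are treated in \cite{Sc,CGGG}, and a separation result for another approximation of the Cahn--Hilliard equation is given in \cite{CGGGR}. For \eqref{proto}, uniqueness and separation are known for nonlocal models, which are of second order \cite{GZ,LP}.

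Our starting point is the method by which Colli, Signori and Sprekels \cite{CSS} handle singular potentials in a tumor growth model with constant mobility. Their system contains the relaxation terms $\alpha\dt\mu$ and $\beta\dt\ph$. They bound $\mu$ by parabolic regularity and then regard \eqref{s2} as a scalar parabolic equation with bounded data. Testing it by $(\ph-r)^+$ gives separation.

If the mobility degenerates, regularity theory no longer bounds $\mu$. We show that the method can be recovered by a change of unknown. Let $\Phi''=1/m$ with $\Phi(0)=\Phi'(0)=0$, and put
\begin{equation}\label{shift}
\kappa:=\gamma/\beta,\qquad G:=F'-\kappa\Phi',\qquad w:=\mu-\kappa\Phi'(\ph).
\end{equation}
Since $\Div(m(\ph)\nabla\Phi'(\ph))=\Delta\ph$, equations \eqref{s1}--\eqref{s2} formally become
\begin{equation}\label{red}
\beta\dt\ph-\gamma\Delta\ph+G(\ph)=w,\qquad w-\beta\Div(m(\ph)\nabla w)=G(\ph).
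\end{equation}
The second equation makes $w$ an average of $G(\ph)$, however degenerate $m$ may be. The first one then has invariant intervals, provided that $G$ increases to $\pm\infty$ at $\pm1$. For \eqref{proto}, this happens exactly when
\begin{equation}\label{thr}
\beta\theta>\gamma .
\end{equation}
Thus a viscosity of the order of the squared interface width suffices. The condition does not involve the data, the domain, or $\theta_0$.

Under \eqref{thr} we answer the three questions above. Every weak solution whose mean value is not $\pm1$ is separated and classical for positive times, and it is unique if $\|\ph_0\|_\infty<1$. We also prove two results that hold for all $\beta>0$. All weak solutions are of class $C^1$ in space for positive times. Moreover, the system with both relaxation terms of \cite{CSS} has global separated solutions.

Two points remain open. If $\ph_0$ touches the pure phases, we do not exclude that several solutions branch off at $t=0$. If $\beta\theta\le\gamma$, we do not decide whether solutions to \eqref{s1}--\eqref{s4} can reach $\pm1$; we only show that the maximum principle fails for $\beta\theta<\gamma$. Nothing is claimed for $\beta=0$.

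Several tools are borrowed. Testing by monotone functions of the nonlinearity is due to Novick-Cohen and Pego \cite{NP}, for $m\equiv1$ and $\gamma=0$. Related estimates for $m\equiv1$ and small $\gamma$ appear in \cite{Pl,TST}. The lower bound on $1-|\ph|$ combines Nash's use of the logarithm \cite{Na} with De Giorgi's iteration. In Section~\ref{two}, the passage from integrability to separation follows \cite{BF} and the two-dimensional arguments of \cite{MZ,GGM}.

Section~\ref{main} lists the assumptions and states all results. Section~\ref{visc} proves separation and well-posedness, and Section~\ref{arb} treats arbitrary viscosities.

\section{Mathematical setting and main results}\label{main}

We work with the spaces
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\Gamma\},
\]
and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Since $d\le3$, we have $W\subset C^0(\overline\Omega)$. If $O$ is relatively open in $\overline\Omega$, then $v\in H^1_{\rm loc}(O)$ means that each point of $O$ is the center of a ball $B$ with $v\in H^1(\Omega\cap B)$.

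Each statement below specifies which of the following conditions it uses.

\medskip\noindent{\bf (F1)} \ $m,F\in C^\infty(-1,1)$, and $0<m(r)\le m^*(1-r^2)$ for a constant $m^*$.

\medskip\noindent{\bf (F2)} \ $\displaystyle\beta\,\liminf_{|r|\to1}m(r)F''(r)>\gamma$.

\medskip\noindent{\bf (A1)} \ $\ph_0\in V$, $|\ph_0|\le1$, and $\big|\iO\ph_0\big|\le M|\Omega|$ for some $M\in[0,1)$.

\medskip\noindent{\bf (A2)} \ $F(\ph_0)\in L^1(\Omega)$.

\medskip
Under (F1)--(F2), $F''$ is bounded below. Hence $F$ has limits in $(-\infty,+\infty]$ at $\pm1$, and these are the values used in (A2). Moreover, near $\pm1$ the derivative $G'=(mF''-\kappa)/m$ is bounded below by a positive multiple of $(1-r^2)^{-1}$. Thus $G(r)\to\pm\infty$ as $r\to\pm1$, and we can fix $r^*\in(0,1)$ such that
\begin{equation}\label{rstar}
G'(r)>0\ \text{ for }r^*\le|r|<1,\qquad G(-r^*)\le G(r)\le G(r^*)\ \text{ for }|r|\le r^*.
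\end{equation}

\begin{remark}
For \eqref{proto} we have $mF''=\theta-\theta_0(1-r^2)$, so (F2) is \eqref{thr}, and (A2) holds automatically. The function $G(r)=(\theta-\kappa)\operatorname{artanh}r-\theta_0r$ is odd, and it is convex on $[0,1)$. One can therefore take $r^*=\tanh\big(2\theta_0/(\theta-\kappa)\big)$. If instead $m$ is comparable to $(1-r^2)^s$ with $s\ge1$, and $F''$ is comparable to $(1-r^2)^{-q}$ near $\pm1$ with $q>s$, then (F2) holds for every $\beta>0$.
\end{remark}

Throughout the paper we abbreviate
\[
\xi:=\beta\dt\ph-\gamma\Delta\ph,\qquad O(t):=\{x\in\overline\Omega:|\ph(x,t)|<1\}.
\]

\begin{definition}\label{def}
A function $\ph$ is a \emph{weak solution} to \eqref{s1}--\eqref{s4} if there is a vector field $\JJ$ such that, for every $T>0$, the following conditions hold.
\begin{itemize}
\item[(i)] $\ph\in H^1(0,T;H)\cap L^2(0,T;W)$, $|\ph|\le1$, $\ph(0)=\ph_0$, $\JJ\in L^2(Q_T)^d$, and
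\begin{equation}\label{mass}
\iO\dt\ph\,v+\iO\JJ\cdot\nabla v=0\quad\text{for all }v\in V\text{ and a.e. }t.
\end{equation}
\item[(ii)] For a.e.\ $t$, the function $\mu:=\xi+F'(\ph)$ belongs to $H^1_{\rm loc}(O(t))$, we have $\JJ=m(\ph)\nabla\mu$ in $O(t)$ and $\JJ=0$ elsewhere, and $\int_0^T\!\int_{O(t)}m(\ph)|\nabla\mu|^2<\infty$.
\end{itemize}
Weak solutions on other time intervals are defined in the same way.
\end{definition}

A weak solution belongs to $C^0([0,T];V)$ and conserves $\iO\ph$. It is not required to satisfy an energy inequality or to arise from an approximation scheme. The formulation of \cite{EG} describes the flux by a distributional identity. The next result shows that it is covered by our definition.

\begin{proposition}\label{PEG}
Let $m$ and $F$ be given by \eqref{proto}, and set $a:=mF''$. If $(\ph,\JJ)$ satisfies {\rm(i)} and
\begin{equation}\label{EGflux}
\JJ=\nabla(m(\ph)\xi)-\xi\nabla m(\ph)+a(\ph)\nabla\ph
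\end{equation}
in the sense of distributions, then it satisfies {\rm(ii)}.
\end{proposition}

Our two main results are the following.

\begin{theorem}\label{Tsep}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(A1)}, and let $\ph$ be any weak solution. Then
\begin{equation}\label{maxp}
\|\ph(t)\|_\infty\le\max\{r^*,\|\ph(s)\|_\infty\}\quad\text{for }0\le s\le t.
\end{equation}
Moreover, let $r_0:=\max\{r^*,(1+M)/2\}$. There is a constant $K_1$, depending only on $\Omega$, $\kappa$ and $M$, such that
\begin{equation}\label{sep}
\|\ph(t)\|_\infty\le1-(1-r_0)\,e^{-K_1/t}\quad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{Twp}
Assume {\rm(F1)}, {\rm(F2)}, {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[\rm(a)] Problem \eqref{s1}--\eqref{s4} has a weak solution.
\item[\rm(b)] Every weak solution solves \eqref{s1}--\eqref{s3} classically: $\ph$, $\mu$, their space derivatives up to order two, and $\dt\ph$ are continuous on $\overline\Omega\times(0,\infty)$. Two weak solutions that agree at some time $s>0$ agree for all $t\ge s$.
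\item[\rm(c)] If $\|\ph_0\|_\infty<1$, then the weak solution is unique. For $r<1$ and $T>0$ there is a constant $K_2$ such that any two weak solutions with $\|\ph_i(0)\|_\infty\le r$ satisfy
\begin{equation}\label{cd}
\|\ph_1-\ph_2\|_{L^\infty(Q_T)}\le K_2\|\ph_1(0)-\ph_2(0)\|_\infty .
\end{equation}
\end{itemize}
\end{theorem}

The constant in (F2) cannot be lowered as far as \eqref{maxp} is concerned.

\begin{proposition}\label{Psharp}
Assume {\rm(F1)} and $\beta\limsup_{r\to1}m(r)F''(r)<\gamma$. For every $r<1$ close enough to $1$, there are a smooth datum with $\|\ph_0\|_\infty=r$ and a local weak solution with $\|\ph(t)\|_\infty>r$ for all small $t>0$.
\end{proposition}

The last two results hold for all $\beta,\gamma>0$, and both apply to \eqref{proto}. We write $W^{2,1}_p$ for the parabolic Sobolev space with two space derivatives and one time derivative in $L^p$.

\begin{theorem}\label{Treg}
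Assume {\rm(F1)}, and suppose that $(1-r^2)/m(r)$ and $m(r)F''(r)$ are bounded on $(-1,1)$. Then every weak solution belongs to $W^{2,1}_p(\Omega\times(\tau,T))$ for all $p<\infty$ and $0<\tau<T$. In particular, $\ph$ and $\nabla\ph$ are H\"older continuous on $\overline\Omega\times[\tau,T]$.
\end{theorem}

Finally, for $\alpha>0$ we replace \eqref{s1} by
\begin{equation}\label{s1a}
\alpha\dt\mu+\dt\ph=\Div(m(\ph)\nabla\mu),\qquad\mu(0)=\mu_0 .
\end{equation}

\begin{theorem}\label{Ttwo}
Let $\alpha,\beta,\gamma,T>0$. Assume {\rm(F1)} and $\liminf_{|r|\to1}m(r)F''(r)>0$. Let $\mu_0\in L^\infty(\Omega)$, and let $\ph_0\in W\cap C^2(\overline\Omega)$ satisfy $\|\ph_0\|_\infty<1$. Then \eqref{s1a}, \eqref{s2}--\eqref{s4} has exactly one solution such that
\[
\ph\in H^1(0,T;H)\cap L^2(0,T;W),\quad\|\ph\|_{L^\infty(Q_T)}<1,\quad\mu\in H^1(0,T;V^*)\cap L^2(0,T;V),
\]
where \eqref{s1a} and its boundary condition are understood in $V^*$.
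\end{theorem}

We close this section with the linear theory that we need. Let $S(t)$ be the semigroup generated by $\kappa\Delta$ with Neumann conditions. For $y_0\in V$ and $g\in L^2(Q_T)$, the problem $\beta\dt y-\gamma\Delta y=g$, $y(0)=y_0$, has a unique solution in $H^1(0,T;H)\cap L^2(0,T;W)$, namely
\[
y(t)=S(t)y_0+(\mathcal Dg)(t),\qquad(\mathcal Dg)(t):=\frac1\beta\int_0^tS(t-s)g(s)\,ds .
\]
The operators $S(t)$ are contractions in $L^\infty(\Omega)$ and in $V$. For $t\le1$ they satisfy $\|S(t)v\|_\infty+\|S(t)v\|_V\le c\,t^{-3/4}\|v\|_2$. Consequently,
\begin{equation}\label{duh}
\sup_{t\le T}\big(\|\mathcal Dg(t)\|_\infty+\|\mathcal Dg(t)\|_V\big)\le c\,T^{1/4}\|g\|_{L^\infty(0,T;H)}\quad\text{for }T\le1 .
\end{equation}
If $2\le p<\infty$ and $y_0\in W\cap C^2(\overline\Omega)$, maximal regularity \cite{DHP} gives
\begin{equation}\label{mr}
\|y\|_{W^{2,1}_p(Q_T)}\le c_{p,T}\big(\|g\|_{L^p(Q_T)}+\|y_0\|_{C^2(\overline\Omega)}\big).
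\end{equation}
A cutoff in time yields a local version: if $y$ is bounded and $g\in L^p(\Omega\times(\tau,T))$, then $y\in W^{2,1}_p(\Omega\times(\tau',T))$ for $\tau'>\tau$. For $p>5$, functions in $W^{2,1}_p$ have a H\"older continuous gradient and are $\frac12$-H\"older continuous in time \cite[Lemma~II.3.3]{LSU}.

The letter $c$ stands for positive constants that may differ at each occurrence. Subscripts indicate a dependence on further parameters.

\section{The viscous system}\label{visc}

\subsection{Test functions near the pure phases}

A weak solution could a priori equal $\pm1$ on a large set, where $w$ is not defined. To deal with this set we use a known inequality for square roots (cf.\ \cite{LV}).

\begin{lemma}\label{Lsq}
Let $2\le p<\infty$, and let $\psi\in W\cap W^{2,p}(\Omega)$ with $|\psi|\le1$. Put $E(\psi):=|\nabla\psi|^2/(1-\psi^2)$ where $|\psi|<1$, and $E(\psi):=0$ elsewhere. Then $\|E(\psi)\|_p\le c_p\|\nabla^2\psi\|_p$.
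\end{lemma}

\begin{proof}
Let $u:=1\pm\psi+\eps$ with $\eps>0$. Then $\nabla u\in L^{2p}(\Omega)^d$ by Sobolev's embedding, and $\dn u=0$. Integration by parts gives
\[
(p-1)\iO\frac{|\nabla u|^{2p}}{u^p}=\iO u^{1-p}\Div(|\nabla u|^{2p-2}\nabla u)\le c_p\iO\Big(\frac{|\nabla u|^2}u\Big)^{p-1}|\nabla^2u| .
\]
We apply H\"older's inequality, let $\eps\to0$, and add the estimates for the two signs.
\end{proof}

Let $(\ph,\JJ)$ satisfy condition (i) of Definition~\ref{def}, and set $\jj:=\JJ-\kappa\nabla\ph$. For a.e.\ $t$, \eqref{mass} is equivalent to
\begin{equation}\label{ell}
\iO\xi v+\beta\iO\jj\cdot\nabla v=0\quad\text{for all }v\in V.
\end{equation}
The derivatives of a Sobolev function vanish a.e.\ on each of its level sets. Hence, for a.e.\ $t$,
\begin{equation}\label{zero}
\xi=0\quad\text{a.e. in }\Omega\setminus O(t).
\end{equation}
In the rest of this subsection we work at a fixed time outside a null set, and we omit it from the notation. Choose a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and put
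\[
\rho:=1-\ph^2,\qquad\eta_\eps:=\eta(\rho/\eps),\qquad U_\eps:=\{\eps\le\rho\le2\eps\}.
\]
The function $\eta_\eps\in W^{1,6}(\Omega)$ has compact support in $O$. As $\eps\to0$, it increases to $1$ on $O$, and the characteristic function of $U_\eps$ tends to zero at every point.

\begin{lemma}\label{Ltest}
Assume {\rm(F1)}, and let $\ph$ be a weak solution. For a.e.\ $t$ and every bounded $v\in H^1_{\rm loc}(O)$,
\begin{equation}\label{test}
\int_O\xi v=-\beta\lim_{\eps\to0}\int_O\eta_\eps\,\jj\cdot\nabla v .
\end{equation}
\end{lemma}

\begin{proof}
We insert $\eta_\eps v\in V$ in \eqref{ell}. It suffices to show that $\iO|\jj|\,|\nabla\eta_\eps|\to0$. By (F1),
\[
\rho^{-1/2}|\jj|\le\big(m^*m(\ph)\big)^{1/2}|\nabla\mu|+\kappa E(\ph)^{1/2}\quad\text{in }O.
\]
The right-hand side belongs to $L^2(O)$, by condition (ii) and Lemma~\ref{Lsq}. Furthermore, $\nabla\eta_\eps$ vanishes outside $U_\eps$, and $|\nabla\eta_\eps|\le c|\nabla\ph|/\rho$ in $U_\eps$. Therefore, by dominated convergence,
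\[
\iO|\jj|\,|\nabla\eta_\eps|\le c\int_{U_\eps}\rho^{-1/2}|\jj|\,E(\ph)^{1/2}\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PEG}]
Here $m(\ph)=\rho$. At a.e.\ time we have $\xi\in H$ and $\nabla\rho\in L^6(\Omega)^d$, so \eqref{EGflux} shows that $\rho\xi\in W^{1,3/2}(\Omega)$. The gradients of $\rho\xi$, $\rho$ and $\ph$ vanish a.e.\ outside $O$, and hence so does $\JJ$. Inside $O$, the product rule applied to $\xi=\rho^{-1}(\rho\xi)$ gives
\[
\rho\nabla\xi=\JJ-a(\ph)\nabla\ph .
\]
Thus $\xi,\mu\in H^1_{\rm loc}(O)$ and $\JJ=\rho\nabla\mu$. It remains to bound the dissipation.

Set $f:=\Div\big((a(\ph)-\kappa)\nabla\ph\big)$. Lemma~\ref{Lsq} gives $\|f\|_2\le c\|\ph\|_W$. Let $T_n$ be the truncation at the levels $\pm n$, and let $\widehat T_n$ be its primitive with $\widehat T_n(0)=0$. We take $v=\eta_\eps T_n(\xi)$ in \eqref{ell}. Integrating by parts and using $\dn\ph=0$, we find
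\[
\frac1\beta\int_O\eta_\eps\,\xi\,T_n(\xi)+\int_O\eta_\eps\,\rho|\nabla T_n(\xi)|^2
=\int_O\eta_\eps f\,T_n(\xi)+\int_O\widehat T_n(\xi)\Div(\rho\nabla\eta_\eps).
\]
Since $\rho\nabla\eta_\eps=-2\ph\,(\rho/\eps)\,\eta'(\rho/\eps)\nabla\ph$, the last integral is bounded in modulus by
\[
c\,n\int_{U_\eps}|\xi|\big(|\Delta\ph|+E(\ph)\big),
\]
which tends to zero with $\eps$. Letting $\eps\to0$ and then $n\to\infty$, we obtain $\int_O\rho|\nabla\xi|^2\le\|f\|_2\|\xi\|_2$. Hence
\[
\int_O\rho|\nabla\mu|^2\le2\int_O\rho|\nabla\xi|^2+c\iO E(\ph)\le c\|\ph\|_W\big(1+\|\xi\|_2\big),
\]
and the right-hand side is integrable over $(0,T)$.
\end{proof}

\subsection{The separation property}

\begin{proof}[Proof of Theorem~\ref{Tsep}]
We only prove the upper bounds for $\ph$. The lower bounds follow on replacing $\ph$, $m(r)$, $F(r)$ by $-\ph$, $m(-r)$, $F(-r)$, which preserves \eqref{rstar}.

\step{First estimate}
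Let $\zeta:[-1,1]\to\mathbb R$ be Lipschitz continuous and nondecreasing, with $\zeta=0$ on $[-1,r^*]$. Let $Z$ be a primitive of $\zeta$. We claim that, for a.e.\ $t$,
\begin{equation}\label{ent}
\beta\frac d{dt}\iO Z(\ph)+\gamma\iO\zeta'(\ph)|\nabla\ph|^2=\iO\xi\,\zeta(\ph)\le0 .
\end{equation}
The identity follows from the chain rule. For the inequality we may assume, by uniform approximation, that $\zeta$ is constant near $1$.

By \eqref{rstar}, $G$ maps $[r^*,1)$ diffeomorphically onto $[G(r^*),\infty)$. Define $h:=\zeta\circ G^{-1}$ on the latter interval and $h:=0$ on its complement. Then $h$ is bounded, Lipschitz continuous and nondecreasing. Since $G\le G(r^*)$ on $(-1,r^*]$, we have $h\circ G=\zeta$ on the whole of $(-1,1)$.

The function $w$ from \eqref{shift} belongs to $H^1_{\rm loc}(O)$, and
\[
\jj=m(\ph)\nabla w,\qquad\xi=w-G(\ph)\qquad\text{in }O.
\]
The first relation gives $\jj\cdot\nabla h(w)\ge0$. Hence \eqref{test} with $v=h(w)$ yields $\int_O\xi\,h(w)\le0$. The second relation and the monotonicity of $h$ give
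\[
\xi\,\zeta(\ph)=\xi\,h(G(\ph))\le\xi\,h(w)\quad\text{in }O.
\]
Together with \eqref{zero}, this proves \eqref{ent}.

\step{Second estimate}
Let $r:=\max\{r^*,\|\ph(s)\|_\infty\}$ and choose $\zeta(\ph)=(\ph-r)^+$. By \eqref{ent}, the function $t\mapsto\|(\ph(t)-r)^+\|_2$ is nonincreasing. It vanishes at $t=s$, and \eqref{maxp} follows. These two steps apply to weak solutions on any time interval.

\step{Third estimate}
Conservation of mass gives $M|\Omega|\ge r_0|\Omega|-2\,|\{\ph(t)\le r_0\}|$, so that
\begin{equation}\label{meas}
|\{\ph(t)\le r_0\}|\ge\tfrac14(1-M)|\Omega|\quad\text{for all }t\ge0 .
\end{equation}
For $\eps>0$ and $k\ge0$, put
\[
\ell(r):=\ln\frac{1-r_0+\eps}{1-r+\eps},\qquad v_k:=(\ell(\ph)-k)^+ .
\]
The function $\zeta=(\ell-k)^+\ell'$ is admissible in \eqref{ent}. Since $\ell''=(\ell')^2$, we obtain
\[
\frac12\frac d{dt}\|v_k\|_2^2+\kappa\iO(1+v_k)|\nabla v_k|^2\le0 .
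\]
The function $v_k$ vanishes on the set in \eqref{meas}. The Sobolev--Poincar\'e inequality for $v_k^{3/2}$ therefore gives $\iO v_k|\nabla v_k|^2\ge c\|v_k\|_9^3$, where $c$ depends only on $\Omega$ and $M$.

Define
\[
b(k,s):=\sup_{t\ge s}|\{\ell(\ph(t))>k\}|,\qquad y(t):=\|v_k(t)\|_2^2 .
\]
For $t\ge s$, H\"older's inequality gives $\|v_k(t)\|_2\le b(k,s)^{7/18}\|v_k(t)\|_9$. If $b(k,s)>0$, it follows that $y'\le-c\,b(k,s)^{-7/6}y^{3/2}$ a.e.\ in $(s,\infty)$. Thus, whatever the value of $y(s)$,
\[
y(t)\le C_0\,b(k,s)^{7/3}(t-s)^{-2}\quad\text{for }t>s,
\]
where $C_0$ depends only on $\Omega$, $\kappa$ and $M$. This also holds if $b(k,s)=0$. By Chebyshev's inequality,
\begin{equation}\label{rec}
b(k+\lambda,s+\tau)\le C_0(\lambda\tau)^{-2}\,b(k,s)^{7/3}\quad\text{for all }k,s\ge0\text{ and }\lambda,\tau>0 .
\end{equation}

\step{Conclusion}
Fix $t>0$, and set $K_1:=(128\,C_0|\Omega|^{4/3})^{1/2}$ and
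\[
b_n:=b\big((1-2^{-n})K_1/t,\,(1-2^{-n})t\big).
\]
Then $b_0\le|\Omega|$, and \eqref{rec} gives $b_{n+1}\le\frac18\,16^n|\Omega|^{-4/3}b_n^{7/3}$. By induction, $b_n\le8^{-n}|\Omega|$. Since $b$ is nonincreasing in both variables, $b(K_1/t,t)=0$. Hence
\[
1-\ph(t)+\eps\ge(1-r_0+\eps)\,e^{-K_1/t}\quad\text{a.e. in }\Omega .
\]
Letting $\eps\to0$ proves \eqref{sep}.
\end{proof}

\subsection{Well-posedness and continuous dependence}

We first give a precise meaning to \eqref{red}. Only (F1) is needed for this. For $r<1$, let $B_r:=\{\psi\in L^\infty(\Omega):\|\psi\|_\infty\le r\}$. Given $\psi\in B_r$, let $w[\psi]\in V$ be the Lax--Milgram solution to
\begin{equation}\label{wdef}
\iO wv+\beta\iO m(\psi)\nabla w\cdot\nabla v=\iO G(\psi)v\quad\text{for all }v\in V,
\end{equation}
and put $N(\psi):=w[\psi]-G(\psi)$. The weak maximum principle and the choice $v=w$ give
\begin{equation}\label{Nb}
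\|w[\psi]\|_V+\|N(\psi)\|_\infty\le c_r .
\end{equation}
Subtracting two equations and testing by the difference of the solutions, we get
\[
\|w[\psi_1]-w[\psi_2]\|_V\le c_r\big(\|\psi_1-\psi_2\|_2+\|(\psi_1-\psi_2)\nabla w[\psi_2]\|_2\big).
\]
By dominated convergence, $N:B_r\to H$ is continuous when $B_r$ carries the topology of $H$. In addition,
\begin{equation}\label{NL}
\|N(\psi_1)-N(\psi_2)\|_2\le c_r\|\psi_1-\psi_2\|_\infty .
\end{equation}

Now let $\ph\in H^1(s,T;H)\cap L^2(s,T;W)$ take its values in $B_r$. Then $\ph$ is a weak solution on $(s,T)$ if and only if
\begin{equation}\label{semi}
\beta\dt\ph-\gamma\Delta\ph=N(\ph)\quad\text{a.e. in }(s,T).
\end{equation}
Indeed, for a weak solution we have $O(t)=\overline\Omega$, and \eqref{ell} states that $w=\xi+G(\ph)$ solves \eqref{wdef} with $\psi=\ph$. Conversely, \eqref{semi} gives $\mu=w[\ph]+\kappa\Phi'(\ph)\in L^\infty(s,T;V)$, and \eqref{wdef} becomes \eqref{ell} with $\JJ=m(\ph)\nabla\mu$.

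\begin{lemma}\label{Lloc}
Assume {\rm(F1)}, and let $r\in(0,1)$ and $r':=(1+r)/2$. There is a time $T_r>0$ such that, for every $\ph_0\in V\cap B_r$, a weak solution with values in $B_{r'}$ exists on $(0,T_r)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of functions in $C^0([0,T_r];H)$ with values in $B_{r'}$. It is complete for the distance $\sup_t\|\psi_1(t)-\psi_2(t)\|_\infty$. By \eqref{duh}, \eqref{Nb} and \eqref{NL}, the map $\psi\mapsto S(\cdot)\ph_0+\mathcal DN(\psi)$ is a contraction of $X$ into itself if $T_r$ is small, independently of $\ph_0$. Its fixed point belongs to $H^1(0,T_r;H)\cap L^2(0,T_r;W)$ and solves \eqref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Twp}]
We begin with separated initial data.

\step{Existence for separated data}
Let $r:=\max\{r^*,\|\ph_0\|_\infty\}<1$. By \eqref{maxp}, the solution from Lemma~\ref{Lloc} satisfies $\ph(T_r)\in V\cap B_r$. We can thus repeat the construction with the same time step and obtain a global solution.

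\step{Continuous dependence}
We may assume $r\ge r^*$. By \eqref{maxp}, weak solutions starting in $B_r$ stay in $B_r$, so they solve \eqref{semi}. For $\tau\le1$, \eqref{duh} and \eqref{NL} give
\[
\sup_{t\le\tau}\|\ph_1(t)-\ph_2(t)\|_\infty\le\|\ph_1(0)-\ph_2(0)\|_\infty+c_r\tau^{1/4}\sup_{t\le\tau}\|\ph_1(t)-\ph_2(t)\|_\infty .
\]
We choose $\tau$ with $c_r\tau^{1/4}\le\frac12$ and iterate. This proves \eqref{cd}, and hence (c). By \eqref{sep}, the argument can be started at any time $s>0$, which gives the last assertion of (b).

\step{Regularity}
Let $\ph$ be any weak solution. By \eqref{sep}, \eqref{semi} and \eqref{Nb}, $\xi$ is bounded on $\Omega\times(\tau,\infty)$ for every $\tau>0$. Hence $\ph\in W^{2,1}_p(\Omega\times(\tau,T))$ for all $p<\infty$ and $0<\tau<T$. In particular, $\ph\in C^\sigma([\tau,T];C^{1+\sigma}(\overline\Omega))$ for some $\sigma\in(0,1)$.

We apply the Schauder estimates for the Neumann problem \eqref{wdef} to $w=w[\ph]$ and to its increments in time. They give $w\in C^\sigma([\tau,T];C^{2+\sigma}(\overline\Omega))$. So the right-hand side of \eqref{semi} is H\"older continuous for positive times. By parabolic Schauder theory \cite[Thm.~IV.5.3]{LSU}, so are $\dt\ph$ and $\nabla^2\ph$. Since $\mu=w+\kappa\Phi'(\ph)$, part (b) follows.

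\step{Estimates for general data}
Let $\ph_n$ be the solution with datum $(1-\frac1n)\ph_0$, and let $\mu_n$ be its chemical potential. Assumption (F2) implies $F''\ge\kappa\Phi''-c$ on $(-1,1)$. Consequently,
\[
0\le\kappa\Phi\le F+c,\qquad F(\lambda r)\le F(r)+c\quad\text{for }\lambda\in[0,1].
\]
By (A2), both $F(\ph_n(0))$ and $\Phi(\ph_n(0))$ are bounded in $L^1(\Omega)$. Taking $v=\mu_n$ and $v=\Phi'(\ph_n)$ in \eqref{mass}, we obtain
\begin{align*}
&\frac d{dt}\iO\Big(\frac\gamma2|\nabla\ph_n|^2+F(\ph_n)\Big)+\beta\|\dt\ph_n\|_2^2+\iO m(\ph_n)|\nabla\mu_n|^2=0,\\
&\frac d{dt}\iO\Big(\frac\beta2|\nabla\ph_n|^2+\Phi(\ph_n)\Big)+\gamma\|\Delta\ph_n\|_2^2=-\iO F''(\ph_n)|\nabla\ph_n|^2\le c\|\nabla\ph_n\|_2^2 .
\end{align*}
It follows that
\begin{equation}\label{unif}
\|\ph_n\|_{H^1(0,T;H)\cap L^2(0,T;W)}^2+\int_{Q_T}m(\ph_n)|\nabla\mu_n|^2\le c_T .
\end{equation}

\step{Passage to the limit}
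Along a subsequence, and for every $T$, $\ph_n$ converges to some $\ph$ weakly in $H^1(0,T;H)\cap L^2(0,T;W)$ and strongly in $C^0([0,T];H)$. In particular, $\ph(0)=\ph_0$.

All the data satisfy (A1) with the same $M$. By \eqref{sep}, for each $\tau>0$ there is $r<1$ such that $\ph_n(t)\in B_r$ for all $n$ and all $t\ge\tau$. The continuity of $N$ and \eqref{Nb} allow us to pass to the limit in \eqref{semi}. Thus $\ph$ is a weak solution on every interval $(\tau,T)$.

On such an interval, $\mu_n\to\mu$ weakly in $L^2(\tau,T;V)$. By \eqref{unif} and lower semicontinuity, $\int_\tau^T\!\iO m(\ph)|\nabla\mu|^2\le c_T$. We let $\tau\to0$. Since $m$ is bounded, $\ph$ and $\JJ=m(\ph)\nabla\mu$ satisfy Definition~\ref{def}, and (a) is proved.
\end{proof}

\section{Arbitrary viscosity}\label{arb}

Assumption (F2) is not made in this section.

\subsection{Failure of the maximum principle}

\begin{proof}[Proof of Proposition~\ref{Psharp}]
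By assumption, $G$ is strictly decreasing on some interval $[r_1,1)$ with $r_1>0$. Let $r\in(r_1,1)$. Choose a smooth nonconstant $\ph_0\in W$ with $r_1\le\ph_0\le r$ and $\ph_0=r$ on a ball $B\subset\Omega$. Let $\ph$ be the solution given by Lemma~\ref{Lloc}.

The function $G(\ph_0)-G(r)$ is nonnegative and does not vanish identically. The strong maximum principle for \eqref{wdef} gives $w[\ph_0]>G(r)$ in $\Omega$, so $N(\ph_0)>0$ in $B$. For a nonnegative $v\in C_c^\infty(B)$ with $\iO v=1$, \eqref{semi} yields
\[
\beta\frac d{dt}\iO\ph v=\gamma\iO\ph\,\Delta v+\iO N(\ph)v .
\]
The right-hand side is continuous in time and equals $\iO N(\ph_0)v>0$ at $t=0$. Hence $\|\ph(t)\|_\infty\ge\iO\ph(t)v>r$ for small $t>0$.
\end{proof}

\subsection{Regularity of weak solutions}

\begin{proof}[Proof of Theorem~\ref{Treg}]
In $O(t)$ we have $\xi\in H^1_{\rm loc}$ and $\jj=m(\ph)\nabla\xi+g(\ph)\nabla\ph$, where $g:=mF''-\kappa$ is bounded. Let $p\ge2$, let $T_n$ be the truncation at $\pm n$, and set $h:=|T_n|^{2p-2}T_n$. Young's inequality and the lower bound for $m$ give
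\[
\jj\cdot\nabla h(\xi)\ge-(2p-1)|T_n(\xi)|^{2p-2}\,\frac{g(\ph)^2|\nabla\ph|^2}{4m(\ph)}\ge-c_p|T_n(\xi)|^{2p-2}E(\ph).
\]
From \eqref{test} with $v=h(\xi)$ and from \eqref{zero}, we infer that
\[
\|T_n(\xi)\|_{2p}^{2p}\le\int_O\xi\,h(\xi)\le c_p\|T_n(\xi)\|_{2p}^{2p-2}\,\|E(\ph)\|_p .
\]
We let $n\to\infty$ and use Lemma~\ref{Lsq}. At a.e.\ time at which $\ph\in W^{2,p}(\Omega)$, this gives
\[
\|\xi\|_{2p}^{2p}\le c_p\|\nabla^2\ph\|_p^p .
\]
Thus $\ph\in W^{2,1}_p(\Omega\times(\tau,T))$ implies $\xi\in L^{2p}(\Omega\times(\tau,T))$. The local version of \eqref{mr} then gives $\ph\in W^{2,1}_{2p}(\Omega\times(\tau',T))$ for all $\tau'>\tau$. Starting from $p=2$, we exceed any finite exponent in finitely many steps.
\end{proof}

\subsection{The system with two relaxation terms}\label{two}

\begin{proof}[Proof of Theorem~\ref{Ttwo}]
In terms of $z:=\alpha\mu+\ph$ and $z_0:=\alpha\mu_0+\ph_0$, the system reads
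\begin{align}
&\alpha\langle\dt z,v\rangle+\iO m(\ph)\nabla(z-\ph)\cdot\nabla v=0\quad\text{for all }v\in V,\qquad z(0)=z_0,\label{z1}\\
&\beta\dt\ph-\gamma\Delta\ph=\alpha^{-1}(z-\ph)-F'(\ph),\qquad\ph(0)=\ph_0.\label{z2}
\end{align}

\step{Local existence and uniqueness}
Let $\tau\le1$ and $r':=(1+\|\ph_0\|_\infty)/2$. We use the space $Y:=L^\infty(Q_\tau)\cap L^2(0,\tau;V)$ and its closed subset $X$ defined by $|\psi|\le r'$ and $\|\psi\|_{L^2(0,\tau;V)}\le1$. For $\psi\in X$, let $z[\psi]$ solve the uniformly parabolic linear problem obtained from \eqref{z1} by writing $\psi$ in place of $\ph$. The energy estimates for one solution and for the difference of two solutions give
\[
\|z[\psi]\|_{L^\infty(0,\tau;H)\cap L^2(0,\tau;V)}\le c,\qquad\|z[\psi_1]-z[\psi_2]\|_{L^\infty(0,\tau;H)}\le c\|\psi_1-\psi_2\|_Y .
\]
By \eqref{duh}, the map
\[
\psi\mapsto S(\cdot)\ph_0+\mathcal D\big(\alpha^{-1}(z[\psi]-\psi)-F'(\psi)\big)
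\]
is a contraction of $X$ into itself for small $\tau$. The time $\tau$ depends on the data only through upper bounds for $\|z_0\|_2$, $\|\ph_0\|_V$ and $(1-\|\ph_0\|_\infty)^{-1}$. The same difference estimates, used on successive short intervals, prove uniqueness in the stated class.

It remains to bound these three quantities along a solution on $[0,T']$, where $T'\le T$. From now on, the constants are independent of $T'$ and of the exponent $p\ge2$.

\step{First estimate}
Define $\Psi_n$ by $\Psi_n(0)=\Psi_n'(0)=0$ and $\Psi_n''(s)=p(p-1)\min\{|s|,n\}^{p-2}$. Then $\Psi_n(s)$ increases to $|s|^p$ as $n\to\infty$, and $\Psi_n''\le p(p-1)\Psi_n^{1-2/p}$. We take $v=\Psi_n'(z)$ in \eqref{z1}. The inequalities of Young and H\"older yield
\[
\alpha\frac d{dt}\iO\Psi_n(z)\le\frac{m^*}4\iO\Psi_n''(z)|\nabla\ph|^2\le\frac{m^*p(p-1)}4\Big(\iO\Psi_n(z)\Big)^{1-2/p}\|\nabla\ph\|_p^2 .
\]
No lower bound for the mobility has been used. We integrate and let $n\to\infty$ to find
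\begin{equation}\label{zp}
\|z(t)\|_p^2\le\|z_0\|_p^2+c\,p\int_0^t\|\nabla\ph(s)\|_p^2\,ds .
\end{equation}

\step{Second estimate}
Near $\pm1$ we have $F''\ge c/m\ge c/(1-r^2)$. Hence there is $L\ge0$ such that $f(r):=F'(r)-F'(0)+Lr$ is nondecreasing, and
\begin{equation}\label{flog}
|f(r)|\ge c\,\ln\frac1{1-|r|}\quad\text{for $|r|$ close to }1 .
\end{equation}
Equation \eqref{z2} has the form $\beta\dt\ph-\gamma\Delta\ph+f(\ph)=g$ with $|g|\le c(1+|z|)$. We test it by $|f(\ph)|^{p-2}f(\ph)$, which is a nondecreasing function of $\ph$ vanishing at zero. This gives
\[
\|f(\ph)\|_{L^p(Q_t)}^p\le\beta|\Omega|\,\|f(\ph_0)\|_\infty^{p-1}+\|g\|_{L^p(Q_t)}\|f(\ph)\|_{L^p(Q_t)}^{p-1}.
\]
The first term on the right is at most $c^p$. Therefore
\begin{equation}\label{fp}
\|f(\ph)\|_{L^p(Q_t)}\le c\big(1+\|z\|_{L^p(Q_t)}\big).
\end{equation}

\step{Third estimate}
For $p=6$, the right-hand side of \eqref{zp} is finite because $\ph\in L^2(0,T';W)$. We extend $g-f(\ph)$ by zero from $Q_t$ to $Q_T$ and apply \eqref{mr} and \eqref{fp}. This gives $\|\ph\|_{W^{2,1}_6(Q_t)}\le c(1+\|z\|_{L^6(Q_t)})$. Inserting this bound in \eqref{zp}, we obtain
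\[
\|z(t)\|_6^6\le c+c\int_0^t\|z(s)\|_6^6\,ds .
\]
By Gronwall's lemma, $\ph$ is the restriction of a function whose norm in $W^{2,1}_6(Q_T)$ is at most $c$. Consequently,
\begin{equation}\label{hol}
\|\nabla\ph\|_{L^\infty(Q_{T'})}\le c,\qquad|\ph(x,t)-\ph(y,s)|\le c\big(|x-y|+|t-s|^{1/2}\big).
\end{equation}
Returning to \eqref{zp} and \eqref{fp}, we conclude that
\begin{equation}\label{sqrtp}
\sup_{t\le T'}\|z(t)\|_p+\|f(\ph)\|_{L^p(Q_{T'})}\le c\sqrt p\quad\text{for all }p\ge2 .
\end{equation}

\step{Separation property}
Suppose that $\delta:=1-|\ph(x_0,t_0)|$ is small at some point of $\overline\Omega\times[0,T']$. Since $\|\ph_0\|_\infty<1$, \eqref{hol} implies $t_0>\delta^2$. The set
\[
\{x\in\Omega:|x-x_0|<\delta\}\times(t_0-\delta^2,t_0)
\]
has measure at least $c\delta^5$. On this set $1-|\ph|\le c\delta$, so $|f(\ph)|\ge c\ln(1/\delta)$ by \eqref{flog}.

We choose $p=\ln(1/\delta)$, for which $(\delta^5)^{1/p}=e^{-5}$. Then \eqref{sqrtp} gives $p\le c\sqrt p$. Hence $\delta$ has a positive lower bound that does not depend on $T'$. Together with \eqref{hol} and \eqref{sqrtp}, this controls the three quantities that determine the local existence time. The solution therefore extends to $[0,T]$.
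\end{proof}

\end{document}
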